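\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sn}{\mathbf{S}^2_n}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vecdiv}{div}

\title{A short proof of the distance bound for\\ gravitational allocation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ independent uniform points on a sphere of area $n$, gravitational
allocation sends almost every location to one of them along the gradient flow
of their logarithmic potential. Holden, Peres, and Zhai proved that the
allocation distance, divided by $\sqrt{\log n}$, has a tail that decays faster
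than any power, uniformly in $n$. We give a short, self-contained proof of this
theorem. A differential inequality along the trajectory removes the singular
part of the force, after which only two moment estimates at a single location
are needed. The argument bounds the full length of the trajectory, and it
improves the tail from $r^{-p}$ to $\exp(-cr^{2/3})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, and denote by $\Sn\subset\R^3$ the sphere of area $n$ about the
origin, with area measure $\lambda_n$. A set $\cL\subset\Sn$ of $n$ distinct
points determines a potential and a force on $\Sn\setminus\cL$,
\begin{equation}
  U(x)=\sum_{z\in\cL}\log|x-z|,\qquad F=-\nabla U.
\end{equation}
Here $|\cdot|$ is the Euclidean norm of $\R^3$, while gradients, divergences,
and Laplacians are those of the sphere. The \emph{trajectory} of
$x\in\Sn\setminus\cL$ is the maximal solution in $\Sn\setminus\cL$ of
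\begin{equation}
  Y_x'(t)=F(Y_x(t)),\qquad Y_x(0)=x.
\end{equation}
We write $\tau_x\in(0,\infty]$ for its forward lifetime and
\begin{equation}
  \ell_x=\int_0^{\tau_x}|F(Y_x(t))|\,dt
\end{equation}
for its length. If $Y_x(t)$ tends to some $z\in\cL$ as $t\uparrow\tau_x$, put
$\psi(x)=z$; otherwise put $\psi(x)=\infty$. The map $\psi$ is called
\emph{gravitational allocation}. Its interest comes from the fact that every
cell $\psi^{-1}(z)$, $z\in\cL$, has area exactly one
\cite[Proposition 1]{hpz21}, although we will not need this fact.

\subsection{Statement of main results}

In all probabilistic statements, $\cL$ consists of $n$ independent uniform
points of $\Sn$, and $x\in\Sn$ is fixed, so that $x\notin\cL$ almost surely. We
write $\|Z\|_p=(\E|Z|^p)^{1/p}$. Our aim is to prove the main theorem of Holden,
Peres, and Zhai.

\begin{theorem}[{\cite[Theorem 2]{hpz21}}]\label{thm:hpz}
For each $p>0$ there is $C_p<\infty$ such that, for all $n\ge2$, $x\in\Sn$, and
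$r>0$,
\begin{equation}\label{eq:hpz}
  \Prob\Big[|\psi(x)-x|>r\sqrt{\log n}\Big]\le C_p\,r^{-p}.
\end{equation}
Moreover, $\E|\psi(x)-x|\le C\sqrt{\log n}$ with $C$ universal.
\end{theorem}

The proof gives the following stronger statement.

\begin{theorem}\label{thm:main}
There are universal constants $C,c>0$ with the following property. For all
$n\ge2$ and $x\in\Sn$, we have $\psi(x)\in\cL$ almost surely, and
\begin{align}
  \|\ell_x\|_p&\le Cp^{3/2}\sqrt{\log n}
    &&\text{for all }p\ge1,\label{eq:moments}\\
  \Prob\Big[\ell_x>r\sqrt{\log n}\Big]&\le\exp\big(1-cr^{2/3}\big)
    &&\text{for all }r>0.\label{eq:tail}
\end{align}
\end{theorem}

Theorem \ref{thm:hpz} follows at once, because $|\psi(x)-x|\le\ell_x$ whenever
$\psi(x)\in\cL$, and $r^p\exp(-cr^{2/3})$ is bounded in $r>0$ for each $p>0$.

\subsection{Related work on allocations and matchings}

Allocation by a gradient flow was suggested by Sodin and Tsirelson and carried
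out by Nazarov, Sodin, and Volberg \cite{nsv07} for the zeros of a Gaussian
entire function. Their analysis already exploits both the change of area under
the flow and the decrease of the potential along trajectories. Chatterjee,
Peled, Peres, and Romik \cite{cppr10} treated Poisson points in $\R^d$ for
$d\ge3$, with Liouville's theorem as one of their tools.

Theorem \ref{thm:hpz} was proved in \cite{hpz21}, whose results were announced
in \cite{hpz18}. That proof, the only earlier one we know, occupies
\cite[Sections 2--5]{hpz21}. It passes to the plane by stereographic projection
and a time change. It then bounds the supremum of a truncated force over a disk,
using nets and concentration estimates for the force and its first two
derivatives. Finally, a trapping argument shows that a fast particle is either
near a cluster of points of $\cL$ or about to be absorbed. We need none of these
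steps. We do take from \cite{hpz21} the use of Liouville's theorem, which we
prove again in the required form, and the idea of separating the near and far
parts of the force.

Holden, Peres, and Zhai also point out a quick route to the bound on the mean,
through the identity $\E\ell_x=\frac1{2\pi}\E|F(x)|$. This is our starting
point. Its direct extension to higher moments cannot give \eqref{eq:hpz} for
$p\ge2$, since $\E|F(x)|^2=\infty$.

The scale $\sqrt{\log n}$ goes back to the matching theorem of Ajtai, Koml\'os,
and Tusn\'ady \cite{akt84}. Smoothing the point masses is a standard device for
that problem; see Ambrosio, Stra, and Trevisan \cite{ast19}, the short proof of
Bobkov and Ledoux \cite{bl21}, and the recent asymptotics for all power costs in
\cite{aggt26}. Those works estimate an optimal cost, so they are free to replace
the transport by one built from the smoothed measure. For Theorem
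\ref{thm:hpz} one must follow the trajectories of the singular field itself.

The step that allows this is Lemma \ref{lem:length}, which to our knowledge is
new. It is modeled on {\L}ojasiewicz's method of bounding the length of a
gradient trajectory by differentiating a suitable function of the potential;
see Kurdyka \cite{k98}. The particular smoothing we use is the logarithmic
version of the Plummer softening familiar from $N$-body simulations.

\subsection{Proof outline and a heuristic picture}\label{sec:outline}

Liouville's theorem bounds the moments of an integral along the trajectory by
the moments of the integrand at the starting point. We therefore look for an
integrand that controls the length, as $|F|$ does, but has all moments finite.

Write $F=G+\nabla h$, where $G$ is a softened force and $h\ge0$ is the depth of
the potential wells that the softening fills in. The heavy tail of $|F|$ comes
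from $\nabla h$. However, a particle whose speed is much larger than $|G|$ is
moving almost along $\nabla h$, so $h$ increases rapidly. The length of such
stretches can be charged to the increase of a bounded function of $h$. What is
left is an integral involving only $G$ and $h$. This is a gain because the
singularities of $h$, unlike those of $\nabla h$, are logarithmic.

Heuristically, the particle travels for an exponential time at a roughly
constant velocity, which is Gaussian with variance of order $\log n$. A lifetime
of $r^{2/3}$ and a speed of $r^{1/3}\sqrt{\log n}$ then each have probability
$\exp(-\Theta(r^{2/3}))$. This accounts for the exponent in \eqref{eq:tail}; it
plays no part in the proof.

\subsection{Organization of the paper}

Section \ref{sec:flow} treats integrals along the flow. Section
\ref{sec:distance} proves the length inequality and deduces Theorem
\ref{thm:main} from a moment bound for $G$ and $h$, which is checked in Section
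\ref{sec:force}. Two questions are raised in Section \ref{sec:open}.

\section{Integrals along the gravitational flow}\label{sec:flow}

Call a Borel function $g(y)=g(y,\cL)\ge0$, defined for $y\notin\cL$,
\emph{invariant} if it is unchanged when the same rotation is applied to $y$ and
to $\cL$. The next lemma is the computation of \cite[Section 2]{hpz21} followed
by Minkowski's inequality.

\begin{lemma}\label{lem:flow}
Almost surely $\tau_x<\infty$. For every invariant $g$ and every $p\ge1$,
\begin{equation}\label{eq:flow}
  \bigg\|\int_0^{\tau_x}g(Y_x(t))\,dt\bigg\|_p\le\frac p{2\pi}\,\|g(x)\|_p .
\end{equation}
\end{lemma}

\begin{proof}
First fix $\cL$. Let $R=\sqrt{n/(4\pi)}$ be the radius of $\Sn$. If $y\ne z$
make an angle $\phi$ at the origin, then $|y-z|=2R\sin(\phi/2)$, and so
\[
  \Delta_y\log|y-z|
  =\frac1{R^2\sin\phi}\,\frac d{d\phi}\Big(\frac{\sin\phi}2\cot\frac\phi2\Big)
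  =-\frac1{2R^2}=-\frac{2\pi}n .
\]
Hence $\vecdiv F=2\pi$ on $\Sn\setminus\cL$. Trajectories exist for all negative
times, because $U$ is nondecreasing along the backward flow and the sets
$\{U\ge u\}$ are compact subsets of $\Sn\setminus\cL$. Thus for $t\ge0$ the map
$y\mapsto Y_y(t)$ is a diffeomorphism from the open set $\{y:\tau_y>t\}$ onto
$\Sn\setminus\cL$. By Liouville's formula its Jacobian is
$\exp\int_0^t\vecdiv F(Y_y(s))\,ds=e^{2\pi t}$. Changing variables gives
\[
  \int_{\{y:\,\tau_y>t\}}g(Y_y(t))^p\,d\lambda_n(y)
  =e^{-2\pi t}\int_{\Sn}g(y)^p\,d\lambda_n(y).
\]

Now take expectations over $\cL$. By rotational symmetry, neither
$\E[g(Y_y(t))^p\one_{\tau_y>t}]$ nor $\E[g(y)^p]$ depends on $y$, so Tonelli's
theorem yields
\[
  \big\|g(Y_x(t))\one_{\tau_x>t}\big\|_p=e^{-2\pi t/p}\,\|g(x)\|_p .
\]
The case $g=1$ shows that $\Prob[\tau_x>t]=e^{-2\pi t}$, so $\tau_x<\infty$
almost surely. Integrating over $t\ge0$ and applying Minkowski's integral
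inequality gives \eqref{eq:flow}.
\end{proof}

\section{Tail bound for trajectory length}\label{sec:distance}

Fix $p\ge1$. We soften the potential at distance $\sqrt p$ by setting
\begin{equation}\label{eq:soft}
  V(y)=\frac12\sum_{z\in\cL}\log\big(|y-z|^2+p\big),\qquad
  G=-\nabla V,\qquad h=V-U.
\end{equation}
On $\Sn\setminus\cL$ the function $h$ is smooth and nonnegative, and
$F=G+\nabla h$. Define also
\begin{equation}\label{eq:K}
  a=2\sqrt{p\log n},\qquad W=1+\frac h{a^2},\qquad K=W^2+\frac{|G|^2}{a^2}.
\end{equation}
The invariant function $K$ will take the place of $|F|$. In Section
\ref{sec:force} we prove the following estimate.

\begin{lemma}\label{lem:force}
For all $n\ge2$ and $p\ge1$ we have $\|K(x)\|_p\le C_0:=e^{2\pi}+4e^\pi$.
\end{lemma}

The main step is deterministic.

\begin{lemma}\label{lem:length}
For every configuration $\cL$ and every $x\in\Sn\setminus\cL$,
\[
  \ell_x\le a+\frac a2\int_0^{\tau_x}K(Y_x(t))\,dt .
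\]
\end{lemma}

\begin{proof}
Evaluate all functions at $Y_x(t)$, and let a dot denote $d/dt$. Since
$\nabla h=F-G$,
\[
  2a^2\dot W=2\langle F-G,F\rangle\ge|F|^2-|G|^2 .
\]
Apply the arithmetic--geometric mean inequality, then this bound, and then
$W\ge1$:
\[
  \frac{2|F|}a
  \le W^2+\frac{|F|^2}{a^2W^2}
  \le W^2+\frac{|G|^2}{a^2W^2}+\frac{2\dot W}{W^2}
  \le K+\frac{2\dot W}{W^2}.
\]
For $0\le T<\tau_x$, the last term has integral $2/W(x)-2/W(Y_x(T))\le2$ over
$[0,T]$. Integrate, multiply by $a/2$, and let $T\uparrow\tau_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:length}, \ref{lem:flow}, and \ref{lem:force}, applied in that
order, give
\[
  \|\ell_x\|_p\le a+\frac a2\cdot\frac p{2\pi}\,C_0\le Cp^{3/2}\sqrt{\log n},
  \qquad C=2+\frac{C_0}{2\pi}.
\]
This is \eqref{eq:moments}. In particular $\ell_x<\infty$ almost surely, so
$Y_x(t)$ has a limit as $t\uparrow\tau_x$. Since $\tau_x<\infty$ almost surely,
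a limit outside $\cL$ would allow the trajectory to be continued beyond
$\tau_x$. Hence $\psi(x)\in\cL$ almost surely.

For \eqref{eq:tail}, let $c=(eC)^{-2/3}$ and $p=cr^{2/3}$. If $p<1$, the claimed
bound exceeds one. If $p\ge1$, Markov's inequality and \eqref{eq:moments} give
\[
  \Prob\Big[\ell_x>r\sqrt{\log n}\Big]\le\big(Cp^{3/2}/r\big)^p=e^{-p}.\qedhere
\]
\end{proof}

\section{Moment bound for the softened force}\label{sec:force}

By Archimedes' theorem, the cap $\{z\in\Sn:|x-z|^2\le s\}$ has area $\pi s$ for
$0\le s\le n/\pi$. The $n$ variables $s_z=|x-z|^2$, $z\in\cL$, are therefore
independent and uniform on $[0,n/\pi]$. Consequently, for measurable $f\ge0$,
\begin{equation}\label{eq:product}
  \E\prod_{z\in\cL}\big(1+f(s_z)\big)
  =\bigg(1+\frac\pi n\int_0^{n/\pi}f(s)\,ds\bigg)^{n}
  \le\exp\bigg(\pi\int_0^{n/\pi}f(s)\,ds\bigg).
\end{equation}
We apply this once to each of the two terms of $K$.

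\begin{proof}[Proof of Lemma \ref{lem:force}]
By \eqref{eq:soft} we have $e^{h(x)}=\prod_{z\in\cL}\sqrt{1+p/s_z}$. Since
$\sqrt{1+u}\le1+\min(\sqrt u,u/2)$ for $u\ge0$, \eqref{eq:product} gives
\[
  \log\E e^{h(x)}
  \le\pi\int_0^1\sqrt{\frac ps}\,ds+\pi\int_1^n\frac p{2s}\,ds
  =2\pi\sqrt p+\frac{\pi p}2\log n\le4\pi p\log n,
\]
where we used $p\ge1$ and $\log n\ge\log2>2/3$. Now $W\le e^{h/a^2}$ and
$2p/a^2=1/(2\log n)<1$, so by Jensen's inequality
\begin{equation}\label{eq:near}
  \E\big[W(x)^{2p}\big]\le\E e^{h(x)/(2\log n)}
  \le\big(\E e^{h(x)}\big)^{1/(2\log n)}\le e^{2\pi p}.
\end{equation}

Next, let $v$ be a unit tangent vector at $x$. Then
$\langle G(x),v\rangle=\sum_{z\in\cL}\xi_z$, where
\[
  \xi_z=\frac{\langle z-x,v\rangle}{s_z+p},\qquad
  \xi_z^2\le\frac{s_z}{(s_z+p)^2}\le\min\Big(\frac1{4p},\frac1{s_z+1}\Big).
\]
The $\xi_z$ are independent. They are also symmetric, because rotating $z$ by
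$\pi$ about the axis through $x$ changes the sign of $\xi_z$. Put
$\theta=2p/a=\sqrt{p/\log n}$, so that $|\theta\xi_z|\le1$. Using
$\cosh u\le1+u^2$ for $|u|\le1$, then \eqref{eq:product}, and then
$1+n/\pi\le n$, we get
\[
  \E e^{\pm\theta\langle G(x),v\rangle}
  =\E\prod_{z\in\cL}\cosh(\theta\xi_z)
  \le\exp\bigg(\pi\theta^2\int_0^{n/\pi}\frac{ds}{s+1}\bigg)\le e^{\pi p}.
\]
Since $|u|^{2p}\le e^{2pu}+e^{-2pu}$ for real $u$, it follows that
\begin{equation}\label{eq:far}
  \E\Big[\big|\langle G(x),v\rangle/a\big|^{2p}\Big]\le2e^{\pi p}.
\end{equation}

Finally, let $v_1,v_2$ be an orthonormal basis of the tangent plane at $x$. By
\eqref{eq:near} and \eqref{eq:far},
\[
  \|K(x)\|_p\le\big\|W(x)^2\big\|_p
  +\sum_{i=1}^2\big\|\langle G(x),v_i\rangle^2/a^2\big\|_p
  \le e^{2\pi}+4e^\pi .\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item The heuristic in Section \ref{sec:outline} suggests that the exponent
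$2/3$ in \eqref{eq:tail} cannot be increased in a bound that is uniform in $n$.
We have not proved a lower bound. For which $r=r(n)\to\infty$ is the probability
in \eqref{eq:hpz} equal to $\exp(-\Theta(r^{2/3}))$?

\item Holden, Peres, and Zhai ask about the diameter of a typical cell and of
the largest cell \cite[Section 9]{hpz21}. Lemma \ref{lem:length} holds for every
trajectory, but Lemma \ref{lem:flow} averages over the starting point and so
gives little information about very thin parts of a cell. Can Lemma
\ref{lem:length} be used to bound these diameters?
\end{enumerate}

\end{document}
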